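\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\boldsymbol}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\by}{\boldsymbol{y}}
\DeclareMathOperator*{\argmin}{argmin}

\title{On risk bounds for isotonic matrices via sums over rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the least squares estimator (LSE) of a matrix with $n$ entries whose rows and columns are nondecreasing. Chatterjee, Guntuboyina and Sen proved that, up to logarithmic factors, its risk is of order at most $n^{-1/2}$ for signals of bounded variance and $n^{-1}$ for signals with a bounded number of rectangular blocks. We give a short proof of these results from first principles. It rests on a deterministic inequality: the correlation of the noise with any isotonic matrix is controlled by the largest normalized sum of the noise over a rectangle. This inequality follows from binary expansion, summation by parts and Cauchy--Schwarz, and the only probabilistic estimate needed afterwards is a union bound over $n^2$ rectangles. The proof gives explicit constants, and it lowers the factors $(\log n)^8$ and $(\log n)^4$ in the original bounds to $(\log n)^5$ and $(\log n)^{5/2}$.
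\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the risk bounds of Chatterjee, Guntuboyina and Sen \cite{CGS} for least squares estimation of a monotone matrix. To see where the difficulty lies, it helps to begin with vectors. When a bounded nondecreasing sequence of length $n$ is observed in Gaussian noise, the least squares estimator (LSE) has risk of order at most $n^{-2/3}$, and the risk is nearly parametric if the sequence has few constant pieces; see Zhang \cite{Zhang}, Chatterjee et al.\ \cite{CGSvec} and Bellec \cite{Bellec}. Direct proofs are available here because the level sets of a monotone sequence are intervals, so that only sums of the noise over intervals have to be controlled.

In the matrix problem, one observes
\begin{equation*}
\by_{ij} = \bt^*_{ij} + \beps_{ij} \qquad \text{for } (i,j) \in [n_1] \times [n_2],
\end{equation*}
where $[m] := \{1, \dots, m\}$, the errors $\beps_{ij}$ are independent $N(0, \sigma^2)$ variables, and $\bt^*$ belongs to the closed convex cone of \emph{isotonic} matrices,
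\begin{equation*}
\M := \{\bt \in \R^{n_1 \times n_2} : \bt_{ij} \le \bt_{kl} \text{ for all } i \le k,\ j \le l\}.
\end{equation*}
Put $n := n_1 n_2$, and write $\langle \cdot, \cdot \rangle$ and $\|\cdot\|$ for the Frobenius inner product and norm. The LSE and its risk are
\begin{equation*}
\hat{\bt} := \argmin_{\bt \in \M} \|\by - \bt\|^2 \qquad \text{and} \qquad R(\bt^*, \hat{\bt}) := \frac{1}{n} \E \|\hat{\bt} - \bt^*\|^2.
\end{equation*}
Let $V(\bt) := n^{-1} \sum_{i,j} (\bt_{ij} - \bar{\theta})^2$, where $\bar{\theta}$ is the average entry of $\bt$. The main theorem of \cite{CGS} (Theorem 2.1 there) provides a universal constant $C$ such that
\begin{equation}\label{old}
R(\bt^*, \hat{\bt}) \le C \left( \frac{\sigma^2}{n} (\log n)^8 + \sqrt{\frac{\sigma^2 V(\bt^*)}{n}} (\log n)^4 \right)
\end{equation}
for all $n_1, n_2 > 1$ and $\bt^* \in \M$. From it they deduce that the LSE adapts to matrices with few rectangular blocks and to matrices that depend on only one index. A separate application of Assouad's lemma, which we do not revisit, shows that no estimator improves on the rate $n^{-1/2}$ in general.

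The proof of \eqref{old} in \cite{CGS} has four layers. A theorem of Chatterjee \cite{Chat} relates the risk to a localized Gaussian supremum. Dudley's chaining bound relates this supremum to covering numbers. Covering numbers of bounded bivariate monotone functions are supplied by a theorem of Gao and Wellner \cite{GW}. Finally, a peeling argument in both indices removes the boundedness assumption.

We are not aware of a later proof of the full inequality \eqref{old} that avoids metric entropy. Han, Wang, Chatterjee and Samworth \cite{HWCS} take the bivariate result as the starting point of their extension to higher dimensional lattices, and recent applications such as \cite{RTW} also quote it from \cite{CGS}. Pananjady and Samworth \cite{PS} obtain the bound $C n^{-1/2} (\log n)^{5/2}$ for square matrices with entries in $[-1,1]$ and $\sigma = 1$, by adding a truncation argument to an analysis of the bounded LSE. That bound does not capture the dependence on $V(\bt^*)$, and in particular the nearly parametric rate at $V(\bt^*) = 0$ on which adaptation rests. H\"utter and Rigollet \cite{HR} and Deng and Zhang \cite{DZ} obtain smaller logarithmic factors for other estimators. The estimator in \cite{DZ} is built from averages over rectangles, in order to avoid the complicated level sets of the LSE.

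Our observation is that sums over rectangles already control the LSE itself. An isotonic matrix is a linear combination of indicators of staircase shaped sets (Lemma \ref{layers}), and a staircase can be cut into rectangles by writing the length of each row in binary (Lemma \ref{stairs}). Both steps cost only logarithmic factors. Since there are at most $n^2$ rectangles, a union bound finishes the argument. None of the four layers above is needed. The only facts used without proof are the Gaussian tail bound, the first order condition for a projection onto a convex set, and elementary inequalities.

The devices involved have a history. Cutting an interval according to the binary digits of its length is the idea behind the maximal inequality of Rademacher \cite{Rad} and Menshov \cite{Men}. Covers and partitions of staircases (Young diagrams) by rectangles, with logarithmically many rectangles in each row and column, are studied by Kim et al.\ \cite{Kim} and by Felsner and Ueckerdt \cite{FU}. Passing from functions to their level sets is a standard step for empirical processes; see Baraud \cite{Baraud} and, for isotonic regression, Han \cite{Han}, who then treats the level sets by bracketing entropy. The estimate in Lemma \ref{layers} is the classical comparison of the Lorentz norm $\ell_{2,1}$ with $\ell_2$. Carpentier and Verzelen \cite[Lemma 2.1]{CV} pass from a monotone matrix to one level set and then to one large block. The passage from the projection inequality to an oracle inequality follows Bellec \cite{Bellec} and \cite{CGS}. What we have not found elsewhere is the bound on square roots of areas in Lemma \ref{stairs}, and its use to reduce the analysis of the LSE to rectangles.

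Section \ref{main} states the risk bounds. Section \ref{worst} presents the deterministic inequality and derives the worst case bound from it, and Section \ref{adapt} derives the adaptive bounds. Section \ref{disc} comments on extensions. The Appendix proves the deterministic inequality and the two lemmas behind it.

\section{Main Results}\label{main}

All results below hold for all integers $n_1, n_2 \ge 1$. We use the abbreviation
\begin{equation*}
h := \log(en), \qquad \text{so that} \qquad \sum_{m=1}^{n} \frac{1}{m} \le h.
\end{equation*}

\subsection{The worst case bound}

We begin with a strengthened form of \eqref{old}, whose proof is in Subsection \ref{pfworst}.

\begin{theorem}\label{thm1}
For every $\bt^* \in \M$,
\begin{equation*}
R(\bt^*, \hat{\bt}) \le \frac{8 \sigma^2}{n}\, h^5 + 6 \sqrt{\frac{\sigma^2 V(\bt^*)}{n}}\; h^{5/2}.
\end{equation*}
\end{theorem}

\begin{remark}
If $n_1, n_2 > 1$, then $\log n \ge 1$ and $h \le 2 \log n$. Theorem \ref{thm1} therefore implies \eqref{old} with $C = 256$.
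\end{remark}

\subsection{The adaptive bound}

A \emph{rectangle} is a subset of $[n_1] \times [n_2]$ that is a product of two nonempty intervals of integers. For $\bt \in \M$, let $k(\bt)$ be the least size of a partition of $[n_1] \times [n_2]$ into rectangles on each of which $\bt$ is constant. The next result, proved in Subsection \ref{pfadapt}, implies \cite[Theorem 2.3]{CGS}. It does not require $\bt^*$ to be isotonic.

\begin{theorem}\label{thm2}
For every $\bt^* \in \R^{n_1 \times n_2}$,
\begin{equation*}
R(\bt^*, \hat{\bt}) \le \inf_{\bt \in \M} \left\{ \frac{\|\bt^* - \bt\|^2}{n} + \frac{8 \sigma^2 k(\bt)}{n}\, h^5 \right\}.
\end{equation*}
\end{theorem}

\subsection{Adaptation to a single variable}

Let $\mathcal{C}$ be the set of nondecreasing vectors in $\R^{n_1}$, and let $k(\theta)$ be the number of distinct entries of $\theta \in \mathcal{C}$. If the signal depends on the row index alone, the matrix LSE attains the rates of the vector problem up to logarithmic factors. The proof is in Subsection \ref{pfvar}.

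\begin{theorem}\label{thm3}
Let $\theta^* \in \mathcal{C}$, let $\bt^*_{ij} = \theta^*_i$ for all $i$ and $j$, and put $D := (\theta^*_{n_1} - \theta^*_1)^2$. Then
\begin{align}
R(\bt^*, \hat{\bt}) &\le \inf_{\theta \in \mathcal{C}} \left\{ \frac{\|\theta^* - \theta\|^2}{n_1} + \frac{8 \sigma^2 k(\theta)}{n}\, h^5 \right\} \label{var1} \\
&\le 9 \left( \frac{\sigma^2 \sqrt{D}}{n} \right)^{2/3} h^{10/3} + \frac{8 \sigma^2}{n}\, h^5. \label{var2}
\end{align}
\end{theorem}

\begin{remark}
When $nD \ge 2\sigma^2$, we have $\sigma^2/n \le (\sigma^2 \sqrt{D}/n)^{2/3}$. Thus both parts of \cite[Theorem 2.4]{CGS} follow.
\end{remark}

\section{Sums over Rectangles, Staircases and the Proof of Theorem \ref{thm1}}\label{worst}

We first record two standard facts, one about the LSE and one about the noise. Subsection \ref{key} gives the inequality that links them, and Subsection \ref{pfworst} combines the three.

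\subsection{Two standard facts}

Since $\hat{\bt}$ minimizes $\|\by - \cdot\|^2$ over the convex set $\M$, we have $\langle \by - \hat{\bt}, \bt - \hat{\bt} \rangle \le 0$ for all $\bt \in \M$. With $\by = \bt^* + \beps$, this reads
\begin{equation}\label{proj}
\langle \hat{\bt} - \bt^*, \hat{\bt} - \bt \rangle \le \langle \beps, \hat{\bt} - \bt \rangle \qquad \text{for all } \bt \in \M.
\end{equation}

Next, let $\B{1}_A$ be the indicator matrix of a set $A \subseteq [n_1] \times [n_2]$, and for $\B{z} \in \R^{n_1 \times n_2}$ define
\begin{equation*}
S(\B{z}) := \max_{A \text{ a rectangle}} \frac{|\langle \B{z}, \B{1}_A \rangle|}{\sqrt{|A|}}.
\end{equation*}
A rectangle is determined by two corners, so there are at most $n^2$ of them. Each variable $\langle \beps, \B{1}_A \rangle / \sqrt{|A|}$ is $N(0, \sigma^2)$. Hence $\P\{S(\beps)^2 > \sigma^2 t\} \le 2 n^2 e^{-t/2}$ for $t > 0$, and
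\begin{equation}\label{union}
\E S(\beps)^2 \le \sigma^2 \int_0^\infty \min\left(1, 2n^2 e^{-t/2}\right) dt = \sigma^2 \left( 2 \log(2n^2) + 2 \right) \le 4 \sigma^2 h.
\end{equation}

\subsection{Main deterministic inequality}\label{key}

The following result does the work of the entropy and chaining bounds in \cite{CGS}.

\begin{theorem}\label{det}
For every $\B{z} \in \R^{n_1 \times n_2}$ and every $\bt \in \M$,
\begin{equation*}
|\langle \B{z}, \bt \rangle| \le \sqrt{2}\, h^2\, S(\B{z})\, \|\bt\|.
\end{equation*}
\end{theorem}

Call a set $L \subseteq [n_1] \times [n_2]$ an \emph{upper set} if $\B{1}_L \in \M$, a \emph{lower set} if $-\B{1}_L \in \M$, and a \emph{staircase} if it is one or the other. Theorem \ref{det} comes from two decompositions. The first, obtained by sorting the entries, leads from matrices to staircases.

\begin{lemma}\label{layers}
Every $\bt \in \M$ can be written as $\bt = \sum_L c_L \B{1}_L$, where $L$ ranges over staircases and the real coefficients $c_L$ satisfy
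\begin{equation*}
\sum_L |c_L| \sqrt{|L|} \le \sqrt{2h}\, \|\bt\|.
\end{equation*}
\end{lemma}

The second leads from staircases to rectangles.

\begin{lemma}\label{stairs}
Every staircase $L$ has a partition $\pi$ into rectangles such that
\begin{equation*}
\sum_{A \in \pi} \sqrt{|A|} \le h^{3/2} \sqrt{|L|}.
\end{equation*}
\end{lemma}

To construct $\pi$ for a lower set, we cut each row according to the binary expansion of its length. For example, a row of length $13 = 8 + 4 + 1$ is cut into $\{1, \dots, 8\}$, $\{9, \dots, 12\}$ and $\{13\}$. Because the row lengths are monotone, the rows that use a given piece are consecutive, and their copies of that piece stack into a rectangle. A rectangle far from the first column lies in long rows, and this limits how much area such rectangles can have. Appendix \ref{app} gives the full proofs of both lemmas and of Theorem \ref{det}.

\subsection{Proof of Theorem \ref{thm1}}\label{pfworst}

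Put $W := \sqrt{2}\, h^2 S(\beps)$. By \eqref{union},
\begin{equation}\label{W}
\E W^2 \le 8 \sigma^2 h^5 \qquad \text{and hence} \qquad \E W \le 3 \sigma h^{5/2}.
\end{equation}
Let $\Delta := \|\hat{\bt} - \bt^*\|$, and let $\B{\mu}$ be the constant matrix whose entries equal the average entry of $\bt^*$. Then $\hat{\bt} - \B{\mu} \in \M$ and $\|\hat{\bt} - \B{\mu}\| \le \Delta + \sqrt{n V(\bt^*)}$. Applying \eqref{proj} with $\bt = \bt^*$, and then Theorem \ref{det}, we get
\begin{equation*}
\Delta^2 \le \langle \beps, \hat{\bt} - \B{\mu} \rangle + \langle \beps, \B{\mu} - \bt^* \rangle \le W \Delta + W \sqrt{n V(\bt^*)} + \langle \beps, \B{\mu} - \bt^* \rangle.
\end{equation*}
Since $W \Delta \le (W^2 + \Delta^2)/2$, it follows that
\begin{equation*}
\Delta^2 \le W^2 + 2 W \sqrt{n V(\bt^*)} + 2 \langle \beps, \B{\mu} - \bt^* \rangle.
\end{equation*}
The last term has mean zero. Take expectations, use \eqref{W} and divide by $n$. \qed

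\section{Rectangular Blocks and the Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{adapt}

The adaptive bounds come from applying Theorem \ref{det} block by block. We keep the random variable $W$ of Subsection \ref{pfworst}.

\subsection{Proof of Theorem \ref{thm2}}\label{pfadapt}

Fix $\bt \in \M$ and a partition $\pi$ of $[n_1] \times [n_2]$ into $k(\bt)$ rectangles on which $\bt$ is constant. Let $\B{v} := \hat{\bt} - \bt$. For $A \in \pi$, write $\B{v}_A$ and $\beps_A$ for the submatrices indexed by $A$. Then $\B{v}_A$ is isotonic. Also $|A| \le n$ and $S(\beps_A) \le S(\beps)$, so Theorem \ref{det} on the grid $A$ gives $\langle \beps_A, \B{v}_A \rangle \le W \|\B{v}_A\|$. Together with \eqref{proj}, this yields
\begin{align*}
\|\hat{\bt} - \bt^*\|^2 - \|\bt - \bt^*\|^2 &= 2 \langle \hat{\bt} - \bt^*, \B{v} \rangle - \|\B{v}\|^2 \le 2 \langle \beps, \B{v} \rangle - \|\B{v}\|^2 \\
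&\le \sum_{A \in \pi} \left( 2 W \|\B{v}_A\| - \|\B{v}_A\|^2 \right) \le k(\bt)\, W^2.
\end{align*}
The theorem now follows from \eqref{W}. \qed

\subsection{Proof of Theorem \ref{thm3}}\label{pfvar}

For $\theta \in \mathcal{C}$, the matrix with entries $\bt_{ij} := \theta_i$ is isotonic, and it satisfies $k(\bt) = k(\theta)$ and $\|\bt^* - \bt\|^2 = n_2 \|\theta^* - \theta\|^2$. So Theorem \ref{thm2} gives \eqref{var1}.

For \eqref{var2}, take $\theta = \theta^*$ if $D = 0$. Otherwise let $s := \sigma^2 h^5 / n$ and $k := \lceil (D/s)^{1/3} \rceil$. Partition $[\theta^*_1, \theta^*_{n_1}]$ into $k$ intervals of equal length, and let $\theta_i$ be the midpoint of the interval containing $\theta^*_i$. Then $\theta \in \mathcal{C}$, $k(\theta) \le k$ and $|\theta_i - \theta^*_i| \le \sqrt{D}/k$ for all $i$. The infimum in \eqref{var1} is therefore at most $D/k^2 + 8ks \le 9 D^{1/3} s^{2/3} + 8s$, which is \eqref{var2}. \qed

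\section{Discussion}\label{disc}

We have derived the worst case and adaptive risk bounds for the matrix isotonic LSE from one deterministic inequality. We close with two extensions and a question.

The distribution of the noise entered only through $\E \beps = \B{0}$ and the tail bound behind \eqref{union}. Theorems \ref{thm1}--\ref{thm3} therefore hold, with the same constants, for any centered noise satisfying
\begin{equation*}
\P\left\{ |\langle \beps, \B{1}_A \rangle| > \sigma \sqrt{t |A|} \right\} \le 2 e^{-t/2} \qquad \text{for all rectangles $A$ and all } t > 0.
\end{equation*}
This covers independent sub-Gaussian errors with variance proxy $\sigma^2$, as well as correlated Gaussian errors whose covariance has operator norm at most $\sigma^2$.

Arrays of size $n_1 \times \dots \times n_d$ can be handled by the slicing idea of \cite{HWCS}. Apply Theorem \ref{det} on each of the $n_3 \cdots n_d$ two dimensional slices, and let $W^2$ be the sum of the corresponding variables $W^2$ over the slices. By Cauchy--Schwarz, $\langle \beps, \bt \rangle \le W \|\bt\|$ for every isotonic array $\bt$. The proof in Subsection \ref{pfworst} then gives Theorem \ref{thm1} with $n = n_1 \cdots n_d$ and with $\sigma^2$ replaced by $\sigma^2 n_3 \cdots n_d$.

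We do not claim that our logarithmic exponents are the best possible. For square matrices and $\bt^* = \B{0}$, the quantity $n R(\bt^*, \hat{\bt})/\sigma^2$ is at least a constant multiple of $(\log n)^2$ by \cite{HWCS}, and at most $8 (\log (en))^5$ by Theorem \ref{thm1}. The present argument does not determine its exact order.

\appendix
\section{Appendix}\label{app}

\subsection{Proof of Lemma \ref{layers}}

Write $\bt = \bt^+ - \bt^-$, where $\bt^+$ and $\bt^-$ are the entrywise positive and negative parts, and let $\B{u}$ be either of them. List the entries of $\B{u}$ as $a_1 \ge \dots \ge a_n$, put $a_{n+1} := 0$, and let $L_m := \{(i,j) : \B{u}_{ij} \ge a_m\}$. Each $L_m$ is a staircase, because $\B{u}$ or $-\B{u}$ is isotonic. Moreover,
\begin{equation*}
\B{u} = \sum_{m=1}^n (a_m - a_{m+1}) \B{1}_{L_m},
\end{equation*}
and $|L_m| = m$ whenever $a_m > a_{m+1}$. Summation by parts and Cauchy--Schwarz give
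\begin{equation*}
\sum_{m=1}^n (a_m - a_{m+1}) \sqrt{|L_m|} = \sum_{m=1}^n a_m \left( \sqrt{m} - \sqrt{m-1} \right) \le \sum_{m=1}^n \frac{a_m}{\sqrt{m}} \le \sqrt{h}\, \|\B{u}\|.
\end{equation*}
Subtract the representation of $\bt^-$ from that of $\bt^+$. The lemma follows because $\|\bt^+\|^2 + \|\bt^-\|^2 = \|\bt\|^2$ implies $\|\bt^+\| + \|\bt^-\| \le \sqrt{2}\, \|\bt\|$. \qed

\subsection{Proof of Lemma \ref{stairs}}

By reversing the order of both indices and transposing, as needed, we may assume that $L$ is a lower set and that $n_2 \le n_1$. All intervals below are intervals of integers. Row $i$ of $L$ is then $(0, \lambda_i]$, where $n_2 \ge \lambda_1 \ge \dots \ge \lambda_{n_1} \ge 0$.

Let $w$ range over the powers of two $1, 2, 4, \dots$ that do not exceed $n_2$. There are at most $1 + \log_2 \sqrt{n} \le h$ of them. As $w$ varies, the intervals
\begin{equation*}
\Big( 2w \lfloor \lambda_i / (2w) \rfloor,\; w \lfloor \lambda_i / w \rfloor \Big]
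\end{equation*}
fit end to end and partition $(0, \lambda_i]$. Writing $r = \lfloor \lambda_i / w \rfloor$, this interval is empty if $r$ is even and equals $((r-1)w, rw]$ if $r$ is odd. Hence $L$ is the disjoint union of the sets
\begin{equation*}
A_{w,r} := I_{w,r} \times \big( (r-1)w, rw \big], \qquad \text{where } I_{w,r} := \{ i \in [n_1] : \lfloor \lambda_i / w \rfloor = r \},
\end{equation*}
over all $w$ and all odd $r \in [n_2]$. Each $I_{w,r}$ is an interval, since $\lambda_i$ is monotone in $i$. So the nonempty sets $A_{w,r}$ form a partition $\pi$ of $L$ into rectangles.

Now fix $w$. The sets $I_{w,r}$ are disjoint, and $rw \le \lambda_i$ for $i \in I_{w,r}$. Therefore
\begin{equation*}
\sum_r r\, |A_{w,r}| = \sum_r \sum_{i \in I_{w,r}} rw \le \sum_{i=1}^{n_1} \lambda_i = |L|,
\end{equation*}
and by Cauchy--Schwarz,
\begin{equation*}
\sum_r \sqrt{|A_{w,r}|} \le \Big( \sum_r \frac{1}{r} \Big)^{1/2} \Big( \sum_r r\, |A_{w,r}| \Big)^{1/2} \le \sqrt{h |L|}.
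\end{equation*}
Summing over the at most $h$ values of $w$ proves the lemma. \qed

\subsection{Proof of Theorem \ref{det}}

For a staircase $L$ with the partition $\pi$ of Lemma \ref{stairs},
\begin{equation*}
|\langle \B{z}, \B{1}_L \rangle| \le \sum_{A \in \pi} |\langle \B{z}, \B{1}_A \rangle| \le S(\B{z}) \sum_{A \in \pi} \sqrt{|A|} \le h^{3/2} S(\B{z}) \sqrt{|L|}.
\end{equation*}
With the coefficients of Lemma \ref{layers}, we conclude that
\begin{equation*}
|\langle \B{z}, \bt \rangle| \le h^{3/2} S(\B{z}) \sum_L |c_L| \sqrt{|L|} \le \sqrt{2}\, h^2 S(\B{z}) \|\bt\|. \tag*{\qedsymbol}
\end{equation*}

\end{document}
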